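# On cyclotomic divisors of differences of $q$-Euler numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the $q$-Euler numbers $E_n(q)$ be given by
$$\sum_{n\ge0}E_n(q)\frac{x^n}{(q;q)_n}=\bigg(\sum_{n\ge0}\frac{q^{n(2n-1)}x^{2n}}{(q;q)_{2n}}\bigg)^{-1},$$
and put $\langle k\rangle=(1-q^k)/(1-q^t)$, where $t$ is the odd part of $k$. Pan and Sun proved that $E_n(q)-E_m(q)\equiv\langle m-n\rangle \pmod{(1+q)\langle m-n\rangle}$ for even $m>n\ge 0$. We extend this $q$-analogue of Stern's congruence to differences of every order. We also show that $(E_n(q)-E_m(q))/\langle m-n\rangle$ never vanishes at a root of unity of even order. It does have the cyclotomic factor $\Phi_{m-n+1}(q)$ when $m-n+1$ divides $m$. For all but finitely many pairs $(m,n)$, this factor is simple and no other cyclotomic factor occurs. Finally, we prove the two parts of a conjecture of Guo and Zeng on $q$-Salié numbers that Pan and Sun did not treat.

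*Mathematics Subject Classification:* Primary 11B65; Secondary 05A30, 11A07, 11B68.

## 1. Introduction

The Euler numbers are the integers $E_n$ in the expansion $\operatorname{sech}x=\sum_{n\ge0}E_nx^n/n!$. Those of odd index vanish, and $E_{2n}$ has the sign $(-1)^n$. By a theorem of Stern [St], if $m,n$ are even and $s\ge1$ then
$$E_m\equiv E_n\pmod{2^s}\iff m\equiv n\pmod{2^s}.\tag{1.1}$$

We write $(a;q)_n=\prod_{0\le k<n}(1-aq^k)$ and $[n]_q=(1-q^n)/(1-q)$. The symbol ${n\brack k}_q$ is the $q$-binomial coefficient, and $\Phi_d(q)$ is the $d$th cyclotomic polynomial. For $k=2^st$ with $t$ odd, set
$$\langle k\rangle=[2^s]_{q^t}=\prod_{d\mid k,\ 2\mid d}\Phi_d(q).$$
Congruences between polynomials are taken in $\mathbb Z[q]$.

Following Pan and Sun [PS], define $E_n(q)\in\mathbb Z[q]$ by
$$\sum_{n\ge0}E_n(q)\frac{x^n}{(q;q)_n}=\bigg(\sum_{n\ge0}\frac{q^{\binom{2n}2}x^{2n}}{(q;q)_{2n}}\bigg)^{-1}.\tag{1.2}$$
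Thus $E_0(q)=1$, $E_2(q)=-q$ and $E_n(1)=E_n$. For even $n$, the reversed polynomial $\tilde E_n(q)=q^{\binom n2}E_n(1/q)$ is, up to sign, the $q$-secant number that counts alternating permutations by inversions.

Désarménien [D1] proved that $\tilde E_{n+d}(q)\equiv-\tilde E_n(q)\pmod{\Phi_d(q)}$ for even $n$ and $d$. Guo and Zeng [GZ] obtained $\tilde E_m(q)\equiv q^{(m-n)/2}\tilde E_n(q)\pmod{\langle m-n\rangle}$ for even $m>n$. They also gave a converse for this twisted congruence modulo $1+q^j$ with $j\le m/2$, which we shall not use. The main theorem of [PS] states that
$$E_n(q)-E_m(q)\equiv\langle m-n\rangle\pmod{(1+q)\langle m-n\rangle}\quad\text{for even }m>n\ge0.\tag{1.3}$$

Higher powers have been studied for the factor $1+q$. Andrews and Foata [AF] determined the $q$-secant numbers modulo $(1+q)^2$, and Liu did so modulo $(1+q)^3$ (see [Z]). Recently Zeng [Z] reached $(1+q)^4$ and $(1+q)^5$, with a recursive procedure for further powers.

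Our first theorem extends (1.3) to every order.

**Theorem 1.1.** *Let $n\ge0$ and $N>0$ be even, let $r\ge1$, and put $P=\prod_{j=1}^r\langle jN\rangle$. Then*
$$\sum_{k=0}^r(-1)^kq^{N\binom k2}{r\brack k}_{q^N}E_{n+(r-k)N}(q)\equiv-P\pmod{(1+q)P}.\tag{1.4}$$

The case $r=1$ is (1.3). In general $\langle N\rangle^r$ divides $P$. At $q=1$, (1.4) says that the $r$th difference of the Euler numbers with step $N$ has the same $2$-adic order as $r!\,N^r$. The proof also gives a closed formula for $E_n(q)$ modulo any power of any $\Phi_d(q)$ with $d$ even (Remark 2.1).

We next ask whether $E_m(q)-E_n(q)$ has cyclotomic factors besides those in (1.3). For even orders we have a complete answer.

**Theorem 1.2.** *Let $m>n\ge0$ and $d>0$ be even. The multiplicity of $\Phi_d(q)$ in $E_m(q)-E_n(q)$ is $1$ if $d\mid m-n$, and is $0$ otherwise.*

This yields a $q$-analogue of both directions of (1.1).

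**Corollary 1.1.** *For even $m,n\ge0$ and even $k>0$,*
$$E_m(q)\equiv E_n(q)\pmod{\langle k\rangle}\iff m\equiv n\pmod k.$$

*Proof.* Assume $m>n$. If $k\mid m-n$, then $\langle k\rangle$ divides $\langle m-n\rangle$ and (1.3) applies. Conversely, $\Phi_k(q)$ divides $\langle k\rangle$, so the congruence forces $k\mid m-n$ by Theorem 1.2. ∎

One might guess that $\langle m-n\rangle$ is the whole cyclotomic part of $E_m(q)-E_n(q)$. This is false, since
$$E_4(q)-E_6(q)=q^2(1+q)(1+q+q^2)(1+2q^2+q^3+q^4+3q^5+q^6+q^7+q^8).$$
The example belongs to an infinite family, and for large $m$ there are no other exceptions.

**Theorem 1.3.** *Let $m>n\ge0$ be even.*

(i) *If $m-n+1$ divides $m$, then $\Phi_{m-n+1}(q)$ divides $E_m(q)-E_n(q)$.*

(ii) *There is an absolute constant $m_0$ such that, for $m\ge m_0$, the product of all cyclotomic factors of $E_m(q)-E_n(q)$, counted with multiplicity, is*
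$$\begin{cases}\langle m-n\rangle\,\Phi_{m-n+1}(q)&\text{if }m-n+1\mid m,\\ \langle m-n\rangle&\text{otherwise.}\end{cases}$$

We have not computed $m_0$. For the finitely many pairs with $m<m_0$, the factors of odd order therefore remain undetermined. Theorem 1.2 has no such restriction.

Guo and Zeng [GZ, Conjecture 6.1] conjectured divisibility properties for three kinds of $q$-Salié numbers, and one of the three was proved in [PS]. With $c(x)=\sum_{n\ge0}x^{2n}/(q;q)_{2n}$, the other two kinds are the integer polynomials defined by
$$\sum_{n\ge0}\overline S_{2n}(q)\frac{x^{2n}}{(q;q)_{2n}}=\frac{c(x)}{c(ix)},\qquad \sum_{n\ge0}\widehat S_{2n}(q)\frac{x^{2n}}{(q;q)_{2n}}=\frac{c(qx)}{c(ix)}.$$
Our method settles these two cases, for which we know of no earlier proof.

**Theorem 1.4.** *Let $n\ge1$ and $\overline Q_n(q)=\prod_{r\ge1}\Phi_{4r}(q)^{\lfloor n/(2r)\rfloor}$. Then $\overline Q_n(q)$ divides both $\overline S_{2n}(q)$ and $\widehat S_{2n}(q)$. If $n$ is odd, then $(1+q^2)\overline Q_n(q)$ divides $\widehat S_{2n}(q)$.*

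The proofs start from an exponential form of (1.2). Expanding such series in power sums and reducing at roots of unity is an idea of Désarménien [D1, D2], and Theorem 1.3(i) follows easily from a reduction of that kind. The non-divisibility statements need estimates at complex roots of unity.

Section 2 contains the proof of Theorem 1.1. Section 3 gives an auxiliary theorem on roots of unity of even order. Theorems 1.2 and 1.3 are proved in Section 4, and Theorem 1.4 in Section 5.

## 2. Proof of Theorem 1.1

We write $[x^j]F$ for the coefficient of $x^j$ in $F$. In $\mathbb Q(q)[[x]]$ put
$$A=A(x)=\sum_{k\ge1,\ 2\nmid k}\frac{x^k}{k(1-q^k)},\qquad B=B(x)=\sum_{k\ge2,\ 2\mid k}\frac{x^k}{k(1-q^k)}.$$
Euler's expansions of $1/(x;q)_\infty$ and $(-x;q)_\infty$ (see [AAR, Corollary 10.2.2]) can be written as
$$\sum_{n\ge0}\frac{x^n}{(q;q)_n}=e^{A+B},\qquad\sum_{n\ge0}\frac{q^{\binom n2}x^n}{(q;q)_n}=e^{A-B}.\tag{2.1}$$
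The even part of the second series is $e^{-B}\cosh A$. Hence
$$\sum_{n\ge0}E_n(q)\frac{x^n}{(q;q)_n}=e^B\operatorname{sech}A=e^{A+B}(1-\tanh A).\tag{2.2}$$
The last form is equivalent to an identity in the proof of [PS, Lemma 2.1].

Let $\mathcal O\subset\mathbb Q(q)$ be the ring of rational functions with no pole at any root of unity of even order. Define
$$h_j=[x^j](1-\tanh A),\qquad f_J(z)=\sum_{j=0}^Jh_j\,(z;q^{-1})_j.$$

**Lemma 2.1.** *We have $f_J(z)\in\mathcal O[z]$, and $E_n(q)=f_J(q^n)$ for $0\le n\le J$. If $J\ge2r$, then at $q=-1$*
$$f_J(z)=\frac{2z}{1+z}+O\big((z-1)^{r+1}\big).\tag{2.3}$$

*Proof.* The coefficients of $A$ lie in $\mathcal O$, so each $h_j$ does too. By (2.1) and (2.2),
$$E_n(q)=\sum_{j=0}^nh_j\frac{(q;q)_n}{(q;q)_{n-j}}=\sum_{j=0}^nh_j\,(q^n;q^{-1})_j.$$
Since $(q^n;q^{-1})_j=0$ for $j>n$, this equals $f_J(q^n)$.

Now let $q=-1$. Then $A=\frac12\operatorname{artanh}x$, so $\tanh A=x/(1+\sqrt{1-x^2})$. Also $(z;-1)_{2k+1}=(1-z)(1-z^2)^k$. As a power series in $z-1$, therefore,
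$$\sum_{j\ge0}h_j\,(z;-1)_j=1-\frac{1-z}{1+\sqrt{1-(1-z^2)}}=\frac{2z}{1+z}.$$
The terms with $j>2r$ are $O((z-1)^{r+1})$. ∎

*Proof of Theorem 1.1.* Put $p=q^N$ and $J=n+rN$, and write $f_J(z)=\sum_l\lambda_lz^l$ with $\lambda_l\in\mathcal O$. For $l\ge0$, the $q$-binomial theorem gives
$$\sum_{k=0}^r(-1)^kp^{\binom k2}{r\brack k}_pp^{l(r-k)}=\prod_{j=0}^{r-1}(p^l-p^j)=(-1)^rp^{\binom r2}(p;p)_r{l\brack r}_p.$$
Let $t_j$ be the odd part of $jN$, so that $(p;p)_r=P\prod_{j=1}^r(1-q^{t_j})$. By Lemma 2.1, the left side of (1.4) divided by $P$ equals
$$R(q)=p^{\binom r2}\prod_{j=1}^r(q^{t_j}-1)\sum_l\lambda_lq^{nl}{l\brack r}_p.$$
Thus $R\in\mathcal O$. All zeros of $P$ are roots of unity of even order, so $R$ is a polynomial. As $P$ is monic, $R\in\mathbb Z[q]$.

At $q=-1$ the sum over $l$ becomes $\sum_l\lambda_l(-1)\binom lr$. This is the coefficient of $(z-1)^r$ in $f_J(z)$ at $q=-1$, which is $-(-1/2)^r$ by (2.3). Hence $R(-1)=-(-2)^r(-1/2)^r=-1$, and (1.4) follows. ∎

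**Corollary 2.1.** *Let $d$ be even and let $\zeta$ be a primitive $d$th root of unity. Let $m>n\ge0$ be even with $m\equiv n\equiv b\pmod d$, where $0\le b<d$. Then $E_n(\zeta)=E_b(\zeta)$, and the functions*
$$\frac{E_m(q)-E_n(q)}{q^{m-n}-1}\qquad\text{and}\qquad\frac{E_{b+d}(q)-E_b(q)}{q^d-1}$$
*have the same value at $q=\zeta$.*

*Proof.* Take $J\ge m$ in Lemma 2.1 and specialize to $q=\zeta$. Both $E_n(\zeta)$ and $E_b(\zeta)$ equal $f_J(\zeta^b)$, and both quotients equal $\zeta^bf_J'(\zeta^b)$. ∎

*Remark 2.1.* The $q$-tangent numbers are $T_{2k+1}(q)=(-1)^{k+1}(q;q)_{2k+1}h_{2k+1}$, so the fact that $h_j\in\mathcal O$ is a form of Foata's divisibility theorem [F]. Since $\Phi_d(q)^{\lfloor j/d\rfloor}$ divides $(q^n;q^{-1})_j$, Lemma 2.1 gives, for every even $d$ and every $K\ge1$,
$$E_n(q)\equiv1-\sum_{2k+1<Kd}(-1)^kT_{2k+1}(q){n\brack 2k+1}_q\pmod{\Phi_d(q)^K}.$$
The number of terms does not depend on $n$. For $d=2$ this expresses the expansions studied in [AF] and [Z] in closed form to all orders.

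*Remark 2.2.* If $d=2$, or if $d$ is twice a prime power, then $\Phi_d(-1)\ne\pm1$, so $\Phi_d(q)\nmid R(q)$. For these $d$ the exponent of $\Phi_d(q)$ in $P$ is thus best possible for every $r$. For the remaining even $d$ we prove this only when $r=1$.

## 3. An auxiliary theorem

**Lemma 3.1.** (i) *For even $\nu\ge2$ we have $|E_\nu|\ge4\pi^{-2}\nu(\nu-1)|E_{\nu-2}|$.*

(ii) *Let $\alpha=x/s+\cdots$ be an odd power series with nonnegative coefficients, and put $\rho=\pi s/2$ and $\sigma_j=[x^j]\sec\alpha$. Then $0<\sigma_{j-2}\le\rho^2\sigma_j$ for even $j\ge2$.*

*Proof.* By the product formula for the cosine, $(1-4y^2/\pi^2)\sec y$ has nonnegative Taylor coefficients. This is (i). Part (ii) follows because $\sigma_0=1$ and both terms on the right of
$$\Big(1-\frac{x^2}{\rho^2}\Big)\sec\alpha=\Big(1-\frac{4\alpha^2}{\pi^2}\Big)\sec\alpha+\frac4{\pi^2}\Big(\alpha^2-\frac{x^2}{s^2}\Big)\sec\alpha$$
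have nonnegative coefficients. ∎

Given $d\ge3$, let $A^*$ and $B^*$ be obtained from $A$ and $B$ by deleting the terms with $d\mid k$. Put
$$w_{a,j}=w_{a,j}(q)=[x^j]\,e^{B^*}\operatorname{sech}^{(a)}(A^*),\tag{3.1}$$
where $\operatorname{sech}^{(a)}$ is the $a$th derivative. These functions have no pole at the primitive $d$th roots of unity.

**Theorem 3.1.** *Let $d\ge12$ be even and $\zeta=e^{2\pi i/d}$.*

(i) *We have $1=|E_2(\zeta)|<|E_4(\zeta)|<\cdots<|E_{d-2}(\zeta)|$.*

(ii) *For even $b$ with $0\le b<d$, the function $(E_{b+d}(q)-E_b(q))/(1-q^d)$ does not vanish at $\zeta$.*

*Proof.* Write $w_j=w_{0,j}$, and let $b$ be even with $0\le b<d$. Here $A^*=A$, and modulo $x^{2d}$ we have $e^B\equiv e^{B^*}\big(1+x^d/(d(1-q^d))\big)$. So (2.2) gives
$$E_b(q)=(q;q)_bw_b,\qquad E_{b+d}(q)=(q;q)_{b+d}\Big(w_{b+d}+\frac{w_b}{d(1-q^d)}\Big).\tag{3.2}$$

Put $\omega=e^{\pi i/d}$ and $s_k=2\sin(k\pi/d)$. Then $1-\zeta^k=-i\omega^ks_k$ and $s_{k+d}=-s_k$. Define
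$$\alpha=\sum_{\substack{0<k<d\\2\nmid k}}\frac{x^k}{ks_k},\qquad\alpha_1=\sum_{\substack{0<k<d\\2\nmid k}}\frac{x^{d+k}}{(d+k)s_k},$$
and define $\beta,\beta_1$ by the same sums over even $k$. All four polynomials have nonnegative coefficients.

At $q=\zeta$ we have $A(\omega x)\equiv i(\alpha-\alpha_1)$ and $B^*(\omega x)\equiv i(\beta-\beta_1)$ modulo $x^{2d}$. Hence
$$\sum_jw_j(\zeta)\omega^jx^j\equiv e^{i\beta}\sec\alpha\cdot(1-i\beta_1-\alpha_1\tan\alpha)\pmod{x^{2d}}.\tag{3.3}$$

Let $\rho=\pi s_1/2$ and $\sigma_j=[x^j]\sec\alpha$. Since $d\ge12$,
$$\rho^2\le\frac{\pi^2}4(2-\sqrt3)<\frac23,\qquad\frac{\rho^2}{2s_2}=\frac{\pi^2}8\tan\frac\pi d\le\frac{\pi^2}8(2-\sqrt3)<\frac13.$$
Also $s_k\ge s_2$ for $2\le k\le d-2$, so
$$\beta(\rho)\le\frac{\rho^2}{2s_2}\sum_{l\ge1}\frac{\rho^{2l-2}}l\le\frac12\log3.$$

Let $j$ be even and $u_j=[x^j]e^{i\beta}\sec\alpha$. By Lemma 3.1(ii), $\sigma_{j-l}\le\rho^l\sigma_j$ for even $l\le j$. Therefore
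$$|u_j|\le[x^j]e^\beta\sec\alpha\le e^{\beta(\rho)}\sigma_j\le\sqrt3\,\sigma_j\tag{3.4}$$
and
$$|u_j|\ge[x^j]\cos\beta\sec\alpha\ge\big(2-\cosh\beta(\rho)\big)\sigma_j\ge\Big(2-\frac2{\sqrt3}\Big)\sigma_j>0.84\,\sigma_j.\tag{3.5}$$

(i) By (3.2) and (3.3), $|E_b(\zeta)|=s_1\cdots s_b|u_b|$. For $2\le b\le d-4$ we have $s_{b+1}s_{b+2}\ge s_2s_3$, and
$$\frac{s_2s_3}{\rho^2}=\frac8{\pi^2}\cos\frac\pi d\,\Big(1+2\cos\frac{2\pi}d\Big)>2.1.$$
Thus $|E_{b+2}(\zeta)/E_b(\zeta)|>2.1\cdot0.84/\sqrt3>1$. Finally, $|E_2(\zeta)|=|-\zeta|=1$.

(ii) Coefficientwise, $\alpha_1\le x^{d+1}\alpha'/d$ and $\beta_1\le x^{d+1}\beta'/d$. So the coefficient of $x^{b+d}$ in $e^{i\beta}\sec\alpha\cdot(i\beta_1+\alpha_1\tan\alpha)$ has absolute value at most
$$\frac1d[x^b]\,x\,(e^\beta\sec\alpha)'=\frac bd[x^b]e^\beta\sec\alpha\le\sqrt3\,\sigma_b.$$
Together with (3.3)–(3.5), this gives
$$|w_{b+d}(\zeta)|\ge(0.84\rho^{-d}-\sqrt3)\sigma_b,\qquad|w_b(\zeta)|\le\sqrt3\,\sigma_b.\tag{3.6}$$

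Put $g(q)=d^{-1}\prod(1-q^k)$, the product being over $b<k\le b+d$ with $k\ne d$. Then $g(\zeta)=1$, and (3.2) yields
$$\frac{E_{b+d}(q)-E_b(q)}{(q;q)_b(1-q^d)}=d\,g\,w_{b+d}+\frac{g-1}{1-q^d}\,w_b.\tag{3.7}$$
At $q=\zeta$ the factor $(g-1)/(1-q^d)$ equals $d^{-1}\sum k\zeta^k/(1-\zeta^k)$, summed over the same $k$. Its absolute value is at most $2d/s_1=\pi d/\rho$. By (3.6), the value of (3.7) at $\zeta$ has absolute value at least
$$\frac{d\sigma_b}\rho\Big(0.84\rho^{1-d}-\sqrt3(\rho+\pi)\Big).$$
This is positive, because $0.84\rho^{1-d}>0.84\,(3/2)^{11/2}>7.8>\sqrt3(1+\pi)$. ∎

## 4. Proofs of Theorems 1.2 and 1.3

For even $m>n\ge0$ put $Q(q)=(E_n(q)-E_m(q))/\langle m-n\rangle$. By Theorem 1.1, $Q\in\mathbb Z[q]$ and $Q(-1)=1$. The values of $\Phi_d(-1)$ for $d=1,2,4,6,8,10$ are $-2,0,2,3,2,5$. Hence
$$\Phi_d(q)\nmid Q(q)\qquad\text{for }d=1,2,4,6,8,10.\tag{4.1}$$

*Proof of Theorem 1.2.* For $d\le10$ the assertion follows from (4.1). Let $d\ge12$ and $\zeta=e^{2\pi i/d}$. We must find the order of vanishing of $E_m(q)-E_n(q)$ at $\zeta$.

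By Theorem 3.1(i) and $E_2(\zeta)=-\zeta\ne1$, the numbers $E_0(\zeta),E_2(\zeta),\ldots,E_{d-2}(\zeta)$ are distinct. So Corollary 2.1 shows that $E_m(\zeta)\ne E_n(\zeta)$ when $d\nmid m-n$. When $d\mid m-n$, the zero is simple by Corollary 2.1 and Theorem 3.1(ii). ∎

In the rest of this section, $d\ge3$ is odd and $\zeta$ is a primitive $d$th root of unity. We put $\eta=d(1-q^d)$.

**Lemma 4.1.** *Let $n=ad+b$ with $0\le b<d$. As $q\to\zeta$,*
$$E_n(q)=\frac{(q;q)_n}{a!\,\eta^a}\bigg(w_{a,b}+\eta\Big(a\,w_{a-1,b+d}+\frac{a(a-1)}4w_{a-2,b}\Big)+O(\eta^2)\bigg),\tag{4.2}$$
*where terms with a negative index are omitted. In particular, $E_n(\zeta)=(\zeta;\zeta)_b\,w_{a,b}(\zeta)$.*

*Proof.* Put $y=x^d/\eta$. The term of $A$ or $B$ with $k=ld$ equals $y^l\eta^{l-1}/(l\,[l]_{q^d})$. Regard $x$ and $y$ as independent for the moment. Then, coefficientwise,
$$A=A^*+y+O(\eta^2),\qquad B=B^*+\eta y^2/4+O(\eta^2).$$
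By Taylor's formula, the coefficient of $x^jy^e/e!$ in $e^B\operatorname{sech}A$ is
$$w_{e,j}+\tfrac14e(e-1)\,\eta\,w_{e-2,j}+O(\eta^2).$$

After substituting $y=x^d/\eta$, the monomials that contribute to $x^n$ are $x^{b+kd}y^{a-k}$ for $0\le k\le a$, each with the factor $\eta^{k-a}$. This proves (4.2). Since $\prod_{0<k<d}(1-\zeta^k)=d$, the factor $(q;q)_n/(a!\,\eta^a)$ tends to $(\zeta;\zeta)_b$. ∎

For $a\ge0$ and $0\le b\le d+1$ with $\nu=a+b$ even, define $\kappa_{a,b}(\zeta)$ by
$$w_{a,b}(\zeta)=\frac{E_\nu}{b!\,(1-\zeta)^b}\,\kappa_{a,b}(\zeta).$$
Put $\theta_{a,b}=\binom b2|E_{\nu-2}/E_\nu|$, read as $0$ when $b\le1$. Lemma 3.1(i) gives $0\le\theta_{a,b}\le\pi^2/8$.

**Lemma 4.2.** (i) *For fixed $d$ and $\zeta$, we have $\kappa_{a,b}(\zeta)\to1$ as $\nu\to\infty$.*

(ii) *Let $\zeta=e^{2\pi i/d}$. As $d\to\infty$, uniformly in $a$ and $b$, both $\kappa_{a,b}(\zeta)$ and $\kappa_{a,b}(\zeta^2)$ are $1+O(1/d)$, and*
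$$\arg\kappa_{a,b}(\zeta)=\frac\pi d\,\theta_{a,b}+O(d^{-2}).$$

*Proof.* We may assume $\nu>0$. For $k\ge2$ put $c_k=(1-\zeta)^k/(k(1-\zeta^k))$ if $d\nmid k$, and $c_k=0$ otherwise. Replacing $x$ by $(1-\zeta)x$ in (3.1) and expanding, we get
$$\kappa_{a,b}(\zeta)=\sum\frac{b!}{(b-\mu)!}\,\frac{E_{\nu-\mu+v}}{E_\nu}\prod_{k\ge2}\frac{c_k^{m_k}}{m_k!}.\tag{4.3}$$
The sum is over nonnegative integers $m_2,m_3,\ldots$ with $\mu=\sum km_k\le b$, and $v=\sum_{2\nmid k}m_k$.

The number $l=\mu-v$ is even. With $\tau=\pi b/(2\nu)\le\pi/2$, Lemma 3.1(i) gives
$$\frac{b!}{(b-\mu)!}\bigg|\frac{E_{\nu-l}}{E_\nu}\bigg|\le b^v\,\frac{b!}{(b-l)!}\,\frac{(\nu-l)!}{\nu!}\Big(\frac\pi2\Big)^l\le b^v\tau^l.$$
So each term of (4.3) has absolute value at most $\prod\gamma_k^{m_k}/m_k!$, where $\gamma_k=|c_k|\tau^k$ for even $k$ and $\gamma_k=b|c_k|\tau^{k-1}$ for odd $k$. In particular,
$$|\kappa_{a,b}(\zeta)-1|\le\exp\Big(\sum_{2\le k\le b}\gamma_k\Big)-1.$$
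Part (i) follows, since $\tau\to0$ there.

For (ii), let the root be $e^{2\pi i/d}$ or $e^{4\pi i/d}$. Its distance from $1$ is at most $4\pi/d$, and every $d$th root of unity other than $1$ has distance at least $4/d$ from $1$. Hence $|c_k|\le d(4\pi/d)^k$. It follows that $\gamma_k\le d(20/d)^k$ for even $k$ and $\gamma_k\le d^2(20/d)^k$ for odd $k$. Thus $\gamma_2$ and $\gamma_3$ are $O(1/d)$, while $\sum_{k\ge4}\gamma_k=O(d^{-3})$. So $\kappa_{a,b}=1+O(1/d)$ at both roots.

Up to $O(d^{-2})$, the sum (4.3) consists of $1$, the term linear in $c_2$, and the term linear in $c_3$. The last of these is real, because
$$3c_3=\frac{\zeta-2+\zeta^{-1}}{\zeta+1+\zeta^{-1}}.$$
For $\zeta=e^{2\pi i/d}$ we have $c_2=-\frac i2\tan(\pi/d)$, so the term linear in $c_2$ is $i\theta_{a,b}\tan(\pi/d)$. This gives the formula for the argument. ∎

*Proof of Theorem 1.3.* (i) Put $d=m-n+1$. Then $m=ad$ and $n=(a-1)d+1$ with $a\ge2$ even. From (3.1),
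$$w_{a,0}=E_a,\qquad w_{a-1,1}=\frac{E_a}{1-q}.\tag{4.4}$$
Lemma 4.1 now gives $E_m(\zeta)=E_a=E_n(\zeta)$.

(ii) By Theorem 1.2 and (4.1), it suffices to prove two claims about odd $d\ge3$.

- (A) Apart from the triples in (i), only finitely many triples $(m,n,d)$ satisfy $\Phi_d(q)\mid E_m(q)-E_n(q)$.
- (B) For all but finitely many triples in (i), the factor $\Phi_d(q)$ is simple.

*Proof of* (A). Suppose that $\Phi_d(q)$ divides $E_m(q)-E_n(q)$. Write $\{m,n\}=\{ad+b,\ a'd+b'\}$ with $0\le b'\le b<d$. The numbers $\nu=a+b$ and $\nu'=a'+b'$ are even, and $(\nu,b)\ne(\nu',b')$. By Lemma 4.1, every primitive $d$th root of unity $\zeta$ satisfies
$$E_{\nu'}\,\kappa_{a',b'}(\zeta)=E_\nu\,\kappa_{a,b}(\zeta)\prod_{b'<k\le b}\frac{[k]_\zeta}k.\tag{4.5}$$
The triples in (i) are exactly those with $\nu=\nu'$, $b=1$ and $b'=0$.

First fix $d$, $\zeta$, $b$ and $b'$, and suppose that (4.5) has infinitely many solutions $(\nu,\nu')$. Both $\nu$ and $\nu'$ must tend to infinity along these solutions. Otherwise, by Lemma 4.2(i), one side would be bounded and the other unbounded along a subsequence.

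Hence $E_{\nu'}/E_\nu$ tends to the nonzero product in (4.5). Since $|E_\nu/E_{\nu-2}|\to\infty$, eventually $\nu=\nu'$, and the product equals $1$. But $b>b'$ in that case, and $|[k]_\zeta|<k$ for $k\ge2$. So $b=1$ and $b'=0$. Thus each $d$ contributes only finitely many triples outside (i).

It remains to show that large $d$ contribute none. Let $\zeta=e^{2\pi i/d}$. Below, $k$ runs over $b'<k\le b$, and all implied constants are absolute.

Divide (4.5) at $\zeta^2$ by (4.5) at $\zeta$. Since $[k]_{\zeta^2}/[k]_\zeta=(1+\zeta^k)/(1+\zeta)$, Lemma 4.2(ii) gives
$$\prod_k\Big|\cos\frac{k\pi}d\Big|=\Big(\cos\frac\pi d\Big)^{b-b'}\big(1+O(1/d)\big)=1+O(1/d).$$
Let $k^*\equiv k\pmod d$ with $|k^*|<d/2$. From $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$, we obtain
$$\sum_k(k^*)^2=O(d).$$
For large $d$, no $k$ is therefore adjacent to $d/2$, and all the $k^*$ have the same sign. They are distinct, so $b-b'=O(d^{1/3})$. By the Cauchy–Schwarz inequality,
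$$S:=\sum_k(k^*-1)=O(d^{2/3}).$$

Next take arguments modulo $\pi$ in (4.5). The argument of $[k]_\zeta$ is $(k-1)\pi/d$. So, by Lemma 4.2(ii), $S+\theta_{a,b}-\theta_{a',b'}$ lies within $O(1/d)$ of a multiple of $d$. For large $d$ this multiple must be $0$, that is,
$$S+\theta_{a,b}-\theta_{a',b'}=O(1/d).\tag{4.6}$$
As $S$ is an integer and $\pi^2/8<3/2$, we get $|S|\le1$. A negative $k^*$ contributes at most $-2$ to $S$, and a positive $k^*\ge3$ contributes at least $2$. Hence either $b=b'$ or $b\le2$.

In both cases the product in (4.5) is $1+O(1/d)$, so $E_{\nu'}/E_\nu=1+O(1/d)$. The ratio of two Euler numbers with distinct even indices is either $-1$ or has absolute value outside $[1/4,4]$, by Lemma 3.1(i). Thus $\nu=\nu'$, and consequently $b>b'$. If $b=2$, then $S=1$ and $\theta_{a',b'}=0$, contrary to (4.6). So $b=1$ and $b'=0$, which proves (A).

*Proof of* (B). Let $m=ad$ and $n=(a-1)d+1$ with $a\ge2$ even, and let $\zeta=e^{2\pi i/d}$. Put
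$$G=\frac{(q;q)_n}{(a-1)!\,\eta^{a-1}(1-q)},\qquad\delta=\frac{[a]_{q^d}}{ad}\,(1-q)\prod_{n<k<m}(1-q^k).$$
Then $G(\zeta)=\delta(\zeta)=1$ and $(q;q)_m/(a!\,\eta^a)=G\delta$. By (4.2) and (4.4),
$$E_m(q)=G\delta\Big(E_a+\eta\,a\,w_{a-1,d}+\eta\frac{a(a-1)}4E_{a-2}+O(\eta^2)\Big),$$
$$E_n(q)=G\Big(E_a+\eta(a-1)(1-q)w_{a-2,d+1}+\eta\frac{(a-1)(a-2)}4E_{a-2}+O(\eta^2)\Big).$$

Logarithmic differentiation gives $\delta'(\zeta)=O(ad^3)$ with an absolute constant. So $(\delta-1)/\eta$ has the value $-\zeta\delta'(\zeta)/d^2=O(ad)$ at $\zeta$. Since $|E_{a-2}|\le|E_a|$, the value of $(E_m(q)-E_n(q))/\eta$ at $\zeta$ is
$$\frac{E_{a+d-1}}{d!\,(1-\zeta)^d}\Big(a\,\kappa_{a-1,d}(\zeta)-\frac{a-1}{d+1}\,\kappa_{a-2,d+1}(\zeta)\Big)+O(ad\,|E_a|).\tag{4.7}$$

Let $a+d\to\infty$. By the two parts of Lemma 4.2, both values of $\kappa$ tend to $1$. The expression in parentheses thus eventually has absolute value at least $a/2$. Moreover $|1-\zeta|\le2\pi/d$, and Lemma 3.1(i) gives
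$$|E_{a+d-1}|\ge\Big(\frac2\pi\Big)^{d-1}\frac{(a+d-1)!}{a!}\,|E_a|.$$
So the first term of (4.7), divided by $ad\,|E_a|$, has absolute value at least
$$\frac1{2d^2}\Big(\frac d{\pi^2}\Big)^d\binom{a+d-1}a\ge\frac a{2d^2}\Big(\frac d{\pi^2}\Big)^d,$$
which tends to infinity. Hence (4.7) is nonzero for all but finitely many pairs $(a,d)$. This proves (B), and with it Theorem 1.3. ∎

## 5. Proof of Theorem 1.4

Taking the even part of the first identity in (2.1) gives $c(x)=e^{B(x)}\cosh A(x)$. So, for $u=1$ or $u=q$,
$$\frac{c(ux)}{c(ix)}=\exp\bigg(\sum_{k\ge2,\ 2\mid k}\frac{u^k-i^k}{k(1-q^k)}\,x^k\bigg)\frac{\cosh A(ux)}{\cosh A(ix)}.\tag{5.1}$$
When $4\mid k$, the coefficient of $x^k$ in the exponent is $0$ for $u=1$ and $-1/k$ for $u=q$. When $4\nmid k$, the polynomial $1-q^k$ has no zero of order divisible by $4$ as a root of unity.

Hence neither $\overline S_{2n}(q)/(q;q)_{2n}$ nor $\widehat S_{2n}(q)/(q;q)_{2n}$ has a pole at a primitive $4r$th root of unity. The multiplicity of $\Phi_{4r}(q)$ in $(q;q)_{2n}$ is $\lfloor n/(2r)\rfloor$, so $\overline Q_n(q)$ divides both polynomials.

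Finally, take $u=q$ and specialize to $q=i$. In (5.1), the terms with $k\equiv2\pmod4$ vanish and the quotient of hyperbolic cosines is $1$. The right side becomes $(1-x^4)^{1/4}$, a power series in $x^4$. For odd $n$, therefore, $\widehat S_{2n}(q)/(q;q)_{2n}$ vanishes at $q=i$. This gives the additional factor $1+q^2$. ∎

## References

[AAR] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, Cambridge, 1999.

[AF] G. E. Andrews and D. Foata, *Congruences for the $q$-secant numbers*, European J. Combin. **1** (1980), 283–287.

[D1] J. Désarménien, *Un analogue des congruences de Kummer pour les $q$-nombres d'Euler*, European J. Combin. **3** (1982), 19–28.

[D2] J. Désarménien, *Fonctions symétriques associées à des suites classiques de nombres*, Ann. Sci. École Norm. Sup. (4) **16** (1983), 271–304.

[F] D. Foata, *Further divisibility properties of the $q$-tangent numbers*, Proc. Amer. Math. Soc. **81** (1981), 143–148.

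[GZ] V. J. W. Guo and J. Zeng, *Some arithmetic properties of the $q$-Euler numbers and $q$-Salié numbers*, European J. Combin. **27** (2006), 884–895.

[PS] H. Pan and Z.-W. Sun, *On $q$-Euler numbers, $q$-Salié numbers and $q$-Carlitz numbers*, Acta Arith. **124** (2006), 41–57.

[St] M. A. Stern, *Zur Theorie der Eulerschen Zahlen*, J. Reine Angew. Math. **79** (1875), 67–98.

[Z] J. Zeng, *Higher-order cyclotomic congruences for $q$-secant and generalized $q$-Euler numbers*, preprint, 2026, arXiv:2608.05829.
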